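\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\ii{\mathrm i}
\def\ve{\varepsilon}
\def\qed{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Integrable systems on the hyperboloid with invariants of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deform the metric induced on a one-sheet hyperboloid in $R^3$ into complete real-analytic metrics of negative curvature with the same asymptotic cone. Their geodesic flows have an invariant of prescribed degree $k\geq3$ in momenta, and all polynomial invariants are generated by it and the energy. Every $k$ occurs near a circular hyperboloid, and exactly the even $k$ occur near a triaxial one. For all these systems we find the criterion of reflection, the number of turns around the neck and the relation between the asymptotic velocities.
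\end{abstract}

\section{Introduction}
Veselov and Wu \cite{vw} used the quadratic integral of the Jacobi problem to describe how geodesics scatter on a hyperboloid. Tsiganov \cite{ts} proposed to study this process for systems with invariants of higher degree. By an affine map and a change of coupling constants he carried the Kowalevski, Goryachev--Chaplygin, Goryachev, Gaffet and other systems from the sphere to hyperboloids, and obtained real invariants of degree three, four and six. Two questions from \cite{vw} were left open for such invariants. Does a trajectory arriving from infinity cross the neck or return, and after how many turns? How do the integrals relate its two asymptotic velocities?

This transfer only reproduces the degrees of the original systems. Moreover, it does not keep the kinetic energy positive, since the round metric becomes Lorentzian on the one-sheet hyperboloid, and some of the potentials are singular.

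Invariants of arbitrary degree are known in other settings. Local analytic examples were found by Ten \cite{ten} and by Pavlov and Tsarev \cite{pt}. Kiyohara's metrics on the sphere \cite{kiy} are smooth but not analytic. Valent's superintegrable metrics \cite{val} are globally defined in many cases, but they also have a linear integral. We know of no earlier complete analytic metric on the cylinder, negatively curved or not, whose lowest nontrivial invariant has arbitrarily prescribed degree.

Our aim is to construct such metrics arbitrarily close to the Euclidean hyperboloid, and to answer both questions for them. Let $g_0$ be the metric induced on
\bq\label{hyp}
M:\qquad \frac{x_1^2}{a_1}+\frac{x_2^2}{a_2}+\frac{x_3^2}{a_3}=1\,,\qquad a_1<0<a_2\leq a_3\,.
\eq
For any metric we write $H=g^{ij}p_ip_j$.

\begin{theorem}
Let $k\geq3$, and let $k$ be even if $a_2\neq a_3$. To every entire function $\psi\not\equiv0$ with $\psi(0)=0$ there corresponds an analytic family of metrics $g_\ve$ on $M$ passing through $g_0$. For small $\ve\neq0$ it has the following properties.
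\begin{enumerate}
\item The metric $g_\ve$ is real-analytic, complete and negatively curved. It is conformal to $g_0$, and $|g_\ve/g_0-1|\leq C|\ve|\,|x|^{-2}$.
\item Its geodesic flow has a real integral $K$, independent of $H$, which is a homogeneous polynomial of degree $k$ in momenta. Every integral polynomial in momenta is a polynomial in $H$ and $K$.
\item There is a single closed geodesic, the neck. A geodesic arriving from infinity crosses the neck, spirals towards it, or is reflected, according as $|K|/H^{k/2}$ is less than, equal to, or greater than $(2k-2)/(k-2)$. The scattering map is given by formula {\rm(\ref{scat})} below.
\end{enumerate}
The parity condition is necessary: if $a_2\neq a_3$, then $g_0$ is not a $C^\infty_{loc}$-limit of metrics having a nonzero homogeneous integral of a fixed odd degree.
\end{theorem}

We start with a reducible invariant of $g_0$ and let one of its complex critical values on the fibre depend on the point. Several known ideas enter here. The critical values are the Riemann invariants of Bialy and Mironov \cite{bm}. Regularity of the action at the critical points is the mechanism behind the generalized hodograph method and Krichever's solutions of Whitham equations \cite{kr,pt}. Recovering a geometry from reglued rational curves is the twistor idea of Hitchin \cite{hit} and of LeBrun and Mason \cite{lm}. The new ingredient is equation (\ref{main}), which can be solved on the whole hyperboloid at once, including the neck and infinity.

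\section{Elliptic coordinates on the hyperboloid}

\subsection{The induced metric}
After a homothety we may assume $a_3-a_1=1$. Put
\[
d=a_3-a_2\in[0,1)\,,\qquad \kappa=\cos\tau\,,\qquad n=d\cos^2y\,.
\]
The hyperboloid is parametrized by $q=(\tau,y)$ with $|\tau|<\pi/2$ and $y\in R/2\pi Z$:
\bq\label{param}
x=\frac{\mathbf e(q)}{\kappa}\,,\quad
\mathbf e=\left(\sqrt{\frac{-a_1(1-n)}{1-d}}\,\sin\tau,\ \sqrt{\frac{a_2(1-d\kappa^2)}{1-d}}\,\sin y,\ \sqrt{a_3}\,\cos y\right).
\eq
Jacobi's elliptic coordinates are $a_3-\kappa^{-2}$ and $a_3-n$. His formula for the metric becomes
\[
g_0=(\kappa^{-2}-n)(d\xi^2+d\zeta^2)\,,\qquad d\xi=\frac{\mu\,d\tau}{\kappa}\,,\qquad d\zeta=\nu\,dy\,,
\]
where
\[
\mu(\tau)=\sqrt{\frac{1-a_3\kappa^2}{1-d\kappa^2}}\,,\qquad \nu(y)=\sqrt{\frac{a_3-n}{1-n}}\,.
\]
Let $\overline M$ be the closed cylinder $|\tau|\leq\pi/2$. ``Analytic on $\overline M$'' will mean analytic in a neighbourhood of it. The functions $\mu,\nu>0$, the vector $\mathbf e\neq0$, and the fields $\partial_\xi=\kappa\mu^{-1}\partial_\tau$ and $\partial_\zeta=\nu^{-1}\partial_y$ are analytic on $\overline M$.

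\subsection{A reducible invariant}
The complex unit covectors of $g_0$ at $q$ are $(w/\kappa)\,d\xi+c\,d\zeta$, where $(w,c)$ lies on the conic
\[
\Gamma_q:\qquad w^2=1-\kappa^2z\,,\qquad c^2=z-n\,.
\]
The function $z=c^2+n$ is the quadratic integral restricted to $H=1$. On real covectors $z\geq0$. The separated action $S_0$ is defined by
\[
d_qS_0=\frac{w}{\kappa}\,d\xi+c\,d\zeta\,.
\]
Here and below, differentials in $q$ of functions of $(q,z)$ are taken at fixed $z$.

Consider the invariant
\bq\label{P}
P=z^{k/2-1}\left(z+\frac{k}{k-2}\right),\qquad \frac{dP}{dz}=\frac k2\,z^{k/2-2}(z+1)\,.
\eq
If $k$ is odd, then $n=0$ and $z^{1/2}$ means $c$. In all cases $P$ is a polynomial of degree $k$ on $\Gamma_q$.

Four points of $\Gamma_q$ lie over the critical point $z=-1$. We call the sheet
\[
w=\sqrt{1-\kappa^2z}\,,\qquad c=\ii\sqrt{n-z}\,,\qquad \operatorname{Re}z<0\,,
\]
with principal values of the roots, the first sheet. On it we define a coordinate $v$ near $z=-1$ by
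\[
P=P_*(1-v^2)\,,\qquad P_*=\frac{2\,\ii^{k-2}}{k-2}\,,\qquad v=\sqrt{\frac{k(k-2)}8}\,(z+1)+\dots
\]
It is real for real $z$ and does not depend on $q$. Fix $\rho<1/4$ so small that $v$ is a coordinate on a disc $|v|<4\rho$ contained in $\operatorname{Re}z<0$.

On the first sheet $S_0=\hat S+\int_0^\tau\mu\kappa^{-2}d\tau$, where
\[
\hat S=-\int_0^\tau\frac{\mu z}{1+w}\,d\tau+\int_0^y\nu c\,dy
\]
is analytic up to $\tau=\pm\pi/2$. When $y$ increases by $2\pi$, the function $\hat S$ gains $2\pi J$, with
\[
J=\frac1{2\pi}\int_0^{2\pi}\nu c\,dy=J_0(v^2)+vJ_1(v^2)\,.
\]
We have $J_1(0)\neq0$, because $dJ/dz=(4\pi\ii)^{-1}\int_0^{2\pi}\nu(1+n)^{-1/2}dy$ at $z=-1$.

\section{Real integrals of motion of degree $k$}
Throughout, $|\ve|<\ve_0$, and $\ve_0$ will be decreased finitely many times.

\subsection{Deformation of the action}
For a complex number $\theta$ in a bounded set and $|v|>\rho$ put
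\[
\eta=\ve\psi(e^{\ii\theta})\,,\qquad u=\sqrt{v^2-\eta}\,,\qquad
T=\theta v+\int_0^{e^{\ii\theta}}\Bigl(\sqrt{v^2-\ve\psi(s)}-v\Bigr)\frac{ds}{\ii s}\,.
\]
Both roots are taken close to $v$, and $\ve$ is so small that $|\ve\psi|<\rho^2/4$ on the path of integration. The integrand is regular at $s=0$ since $\psi(0)=0$. Clearly
\bq\label{T}
\partial_\theta T=u\,,\qquad T(v,\theta+2\pi)=T(v,\theta)+2\pi v\,.
\eq

We use three Banach spaces of bounded holomorphic functions of $z$:
\begin{itemize}
\item $\mathcal A$, the functions on the ring $\rho<|v|<3\rho$;
\item $\mathcal D$, the functions on the disc $|v|<3\rho$;
\item $\mathcal E$, the functions on the complement of the disc $|v|\leq\rho$ in the $z$-sphere which vanish at $z=\infty$.
\end{itemize}
By Cauchy's formula $\mathcal A=\mathcal E\oplus\mathcal D$, and the projection $\Pi$ onto $\mathcal E$ is bounded. Let $\mathcal E_R\subset\mathcal E$ consist of the functions that are real for real $z$. Then $\mathcal E=\mathcal E_R\oplus\ii\mathcal E_R$.

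We look for a new action in the form
\[
S=S_0+\sigma\,,\qquad \sigma=w^3\alpha(q,z)+c^3\beta(q,z)\,,\qquad \alpha,\beta\in\mathcal E_R\,.
\]
On the ring of the first sheet we require
\bq\label{main}
\hat S+w^3\alpha+c^3\beta=J_1(v^2)\,T(v,\theta)+f_1(v^2)+u^3f_2(v^2)\,.
\eq
The unknowns are $\alpha$, $\beta$, the number $\theta$, and two bounded holomorphic functions $f_1,f_2$ on the disc of radius $9\rho^2$.

\begin{prop}\label{p1}
For small $\ve$, equation {\rm(\ref{main})} has a solution which depends analytically on $(\tau,y,\ve)$ for $|\tau|\leq\pi/2$, $y\in R$. The functions $\alpha,\beta$ vanish at $\ve=0$ and are $2\pi$-periodic in $y$, while $\theta(\tau,y+2\pi)=\theta(\tau,y)+2\pi$.
\end{prop}
\noindent{\it Proof.} The difference of the two sides is an element of $\mathcal A$ which depends real-analytically on the parameters and the unknowns.

Let $\ve=0$, so that $u=v$ and $T=\theta v$. Since $J_1(0)\neq0$, the right side is then a linear isomorphism from the triples $(\theta,f_1,f_2)$ onto $\mathcal D$.

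Because $w^{\pm3}\in\mathcal D$, the operator $\alpha\mapsto\Pi(w^3\alpha)$ is invertible on $\mathcal E$, with inverse $f\mapsto\Pi(w^{-3}f)$. The same holds for $\beta\mapsto\Pi(c^3\beta)$. For real $z$ in the disc, $w$ is real and $c$ is imaginary. Hence the first operator maps $\mathcal E_R$ onto $\mathcal E_R$, and the second maps $\mathcal E_R$ onto $\ii\mathcal E_R$. So $(\alpha,\beta)\mapsto\Pi\sigma$ is an isomorphism from $\mathcal E_R^2$ onto $\mathcal E$.

Thus at $\ve=0$ the equation is affine, with invertible linear part. Its solution has $\alpha=\beta=0$, because $\hat S\in\mathcal D$. The analytic implicit function theorem continues this solution uniquely to small $\ve$, uniformly on the compact set $|\tau|\leq\pi/2$, $|y|\leq2\pi$. By (\ref{T}), the equation is invariant under
\[
y\to y+2\pi\,,\qquad\theta\to\theta+2\pi\,,\qquad f_1\to f_1+2\pi J_0\,.
\]
Uniqueness gives the periodicity and extends the solution to all $y$. \qed

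\subsection{The deformed conic}
The new momentum $p=d_qS$ equals
\bq\label{mom}
p=\frac{w}{\kappa}\,\mathbf X(z)+c\,\mathbf Y(z)\,,\qquad
\begin{array}{l}
\mathbf X=d\xi+\kappa\,(w^2d\alpha-3z\alpha\,\kappa\,d\kappa)\,,\\[1mm]
\mathbf Y=d\zeta+c^2d\beta-\frac32\beta\,dn\,.
\end{array}
\eq
The forms $\mathbf X,\mathbf Y$ are holomorphic in $z$ outside the disc $|v|\leq\rho$, including $z=\infty$, and are real for real $z$. So $p$ is defined on $\Gamma_q$ outside four discs, with at most simple poles at the two points at infinity. Writing $\alpha_1=\lim z\alpha$ and $\beta_1=\lim z\beta$ as $z\to\infty$, we get
\bq\label{XY}
\mathbf X(\infty)=dX\,,\quad \mathbf Y(\infty)=dY\,,\qquad X=\xi-\kappa^3\alpha_1\,,\quad Y=\zeta+\beta_1\,.
\eq

On the ring of the first sheet we may instead differentiate the right side of (\ref{main}). Using (\ref{T}) and $2u\,du=-d\eta$, we find
\bq\label{inner}
p=\frac{\mu\,d\tau}{\kappa^2}+uJ_1\,d\theta+d_qf_1+u^3d_qf_2-\frac32\,uf_2\,d\eta\,,\qquad P=P_*(1-\eta-u^2)\,.
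\eq
Here $J_1,f_1,f_2$ and the $q$-derivatives of $f_1,f_2$ are evaluated at $v^2=u^2+\eta$. Therefore both $p$ and $P$ extend holomorphically to the topological disc $|u^2+\eta|<9\rho^2$ of the $u$-plane.

Remove the disc $|v|\leq\rho$ from the first sheet of the projective conic $\Gamma_q$, and glue in this $u$-disc along the ring. The involutions
\[
\iota:(w,c)\mapsto(-w,-c)\,,\qquad \jmath:(w,c)\mapsto(\bar w,\bar c)
\]
generate a group which permutes the four discs simply transitively. We use it to copy the gluing to the other three discs. The result is a Riemann sphere $\Sigma_q$ with involutions $\iota,\jmath$. The functions $p$ and $P$ are meromorphic on it, have poles only at the two points at infinity, and satisfy
\bq\label{sym}
p\circ\iota=-p\,,\quad p\circ\jmath=\bar p\,,\qquad P\circ\iota=(-1)^kP\,,\quad P\circ\jmath=\bar P\,.
\eq
The fixed points of $\jmath$ on $\Sigma_q$ are the real points of $\Gamma_q$.

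\subsection{The metric and its invariant}
In this subsection $O(\ve\kappa^j)$ denotes $\ve\kappa^j$ times a function or form analytic on $\overline M\times(-\ve_0,\ve_0)$.

Let $\chi$ be the map which moves $\tau$ along $\partial_\xi$ for the time $-\kappa^3\alpha_1(q)$, and moves $y$ along $\partial_\zeta$ for the time $\beta_1(q)$. Both fields are analytic on $\overline M$, and the first vanishes on the boundary. Hence for small $\ve$ the map $\chi$ is an analytic diffeomorphism of $\overline M$, and
\bq\label{chi}
X=\xi\circ\chi\,,\quad Y=\zeta\circ\chi\,,\quad \kappa\circ\chi=\kappa\bigl(1+O(\ve\kappa^3)\bigr)\,,\quad n\circ\chi=n+O(\ve)\,.
\eq
In particular, $X,Y$ are local coordinates on $M$, and the fields $\partial_X,\partial_Y$ are analytic on $\overline M$.

\begin{prop}\label{p2}
The map $p$ identifies the finite part of $\Sigma_q$ with the complex unit conic of an analytic Riemannian metric $\tilde g$, and real points with real points. There is a real homogeneous polynomial $K$ of degree $k$ in momenta, with analytic coefficients, such that $K(q,p)=P$ on $\Sigma_q$. It commutes with the Hamiltonian $H$ of $\tilde g$.
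\end{prop}
\noindent{\it Proof.} Choose a coordinate $\lambda$ on $\Sigma_q$ which equals $0$ and $\infty$ at the points at infinity. The involution $\iota$ fixes these points, so it is $\lambda\mapsto-\lambda$. The involution $\jmath$ exchanges them and has fixed points, so after scaling it is $\lambda\mapsto1/\bar\lambda$. By (\ref{sym}),
\[
p=\mathbf A\lambda+\bar{\mathbf A}\lambda^{-1}
\]
for some complex covector $\mathbf A$. At infinity $w/(\kappa c)\to\pm\ii$. By (\ref{mom}) and (\ref{XY}), $\mathbf A$ is then a nonzero multiple of $dY\pm\ii\,dX$. Consequently $p_X^2+p_Y^2$ is a positive number $\Lambda(q)$ independent of $\lambda$, and $p$ parametrizes the unit conic of
\[
\tilde g=\Lambda\,(dX^2+dY^2)\,.
\]
Evaluating at the point $w=0$, $z=\kappa^{-2}$, we obtain
\bq\label{Lam}
\Lambda=(\kappa^{-2}-n)\Bigl(\mathbf Y(\partial_X)^2+\mathbf Y(\partial_Y)^2\Bigr)\Big|_{z=\kappa^{-2}}\,,
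\eq
which is analytic on $M$.

The function $P$ is a Laurent polynomial in $\lambda$ with exponents $k,k-2,\dots,-k$. Since $\lambda$ and $\lambda^{-1}$ are linear functions of $p$ on the conic, $P$ is the restriction of a unique homogeneous polynomial $K$ of degree $k$. It is real by (\ref{sym}). Its coefficients are analytic in $q$, because they are recovered by interpolation from the values at $k+1$ non-proportional real covectors (\ref{mom}).

Near a real point with $wc\neq0$ we have
\bq\label{HJ}
H(q,d_qS)=1\,,\qquad K(q,d_qS)=P(z)\,.
\eq
So for each $z$ both $H$ and $K$ are constant on the Lagrangian graph of $d_qS$, and $\{H,K\}=0$ on that graph. These graphs fill a dense subset of $H=1$. By homogeneity $\{H,K\}=0$ everywhere. \qed

We define $g_\ve$ by $\tilde g=\chi^*g_\ve$.

\begin{prop}\label{p3}
We have $g_\ve=(1+\ve\kappa^2U)\,g_0$, where $U$ is analytic on $\overline M\times(-\ve_0,\ve_0)$. For small $\ve$ this metric is complete and negatively curved.
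\end{prop}
\noindent{\it Proof.} The form $\mathbf Y(z)-dY$ is analytic in $1/z$ on $[0,1]$. It vanishes at $1/z=0$ and at $\ve=0$. Hence $\mathbf Y(\kappa^{-2})=dY+O(\ve\kappa^2)$, and (\ref{Lam}) gives
\[
\Lambda=(\kappa^{-2}-n)\bigl(1+O(\ve\kappa^2)\bigr)\,.
\]
By (\ref{chi}), the function $(\kappa^{-2}-n)\circ\chi$ has the same form. Since $\chi^*g_0$ is this function times $dX^2+dY^2$, the first claim follows, and completeness with it.

By (\ref{param}), the Gaussian curvature of the hyperboloid satisfies
\[
\mathcal R_0=\frac{1}{a_1a_2a_3}\Bigl(\sum x_i^2/a_i^2\Bigr)^{-2}\leq-C_0\kappa^4\,,\qquad C_0>0\,.
\]
The curvature of $g_\ve$ is given by
\[
(1+\ve\kappa^2U)\,\mathcal R_\ve=\mathcal R_0-\frac{\kappa^2}{2(1-\kappa^2n)}\,(\partial_\xi^2+\partial_\zeta^2)\log(1+\ve\kappa^2U)\,.
\]
As $\partial_\xi\kappa=-\kappa\sin\tau/\mu$, the last term is $O(\ve\kappa^4)$. So $\mathcal R_\ve<0$ for small $\ve$. \qed

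Since $\kappa|x|$ is bounded above and below, this proves item 1 of the theorem.

\begin{re}
By the Maupertuis principle \cite{bkf}, a particle on the undeformed hyperboloid in the potential $V=-\ve\kappa^2U$ has an invariant of degree $k$ on the energy level one.
\end{re}

\section{Scattering}
We work with $\tilde g$ and label its unit covectors by the real points $(\tau,y,w,c)$ through (\ref{mom}). On these points $|P|$ is a strictly increasing function of $z$. So $z$ is a first integral, determined by the value of $K/H^{k/2}$. The commuting fields
\[
E_1=\frac w\mu\,\partial_\tau+\frac{z\kappa\sin\tau}{\mu}\,\partial_w\,,\qquad
E_2=\frac c\nu\,\partial_y-\frac{n'}{2\nu}\,\partial_c
\]
preserve $z$. Let $\Phi^t$ be the flow of $E_2$ on the cylinder $(y,c)$. Put
\bq\label{delta}
\delta=2\partial_z\sigma=w\,(2w^2\alpha_z-3\kappa^2\alpha)+c\,(2c^2\beta_z+3\beta)
\eq
and
\[
\Delta(z)=2\int_{\tau_z}^{\pi/2}\frac{\mu\,d\tau}{\sqrt{1-z\cos^2\tau}}\,,\qquad
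\tau_z=\left\{\begin{array}{ll}0\,,&z<1\,,\\ \arccos z^{-1/2}\,,&z>1\,.\end{array}\right.
\]
Neither $\Phi^t$ nor $\Delta$ depends on $k$, $\psi$ or $\ve$.

\begin{prop}\label{p4}
A geodesic with $z<1$ goes from one end of $M$ to the other. A geodesic with $z>1$ turns at $|\tau|=\tau_z$ and returns to the end it came from. A geodesic with $z=1$ either is the closed geodesic $\tau=0$, or joins one end to it, making infinitely many turns.

For $z\neq1$, the quantities $y,c,\delta$ have limits $y_\pm,c_\pm,\delta_\pm$ as time tends to $\pm\infty$, and
\bq\label{scat}
(y_+,c_+)=\Phi^{\,\Delta(z)+\delta_--\delta_+}(y_-,c_-)\,,\qquad |\delta_\pm|\leq\frac{C|\ve|}{\sqrt{1+z}}\,,
\eq
with $C$ independent of the geodesic.
\end{prop}
\noindent{\it Proof.} For $z\geq0$, the two brackets in (\ref{delta}) and their $q$-derivatives at fixed $z$ are bounded by $C|\ve|/(1+z)$. At real points $|w|\leq1$, $|c|\leq\sqrt z$ and $\kappa z\leq\sqrt z$. Therefore
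\[
|\delta|+|E_1\delta|\leq C|\ve|(1+z)^{-1/2}\,,\qquad |E_2\delta|\leq C|\ve|\,.
\]
We take $\ve$ so small that $|E_j\delta|<1/2$.

Differentiate the first equation of (\ref{HJ}) in $z$. This shows that, where $wc\neq0$, geodesics on a level of $z$ are annihilated by
\[
2\,d_q\partial_zS=\frac{\nu\,dy}{c}-\frac{\mu\,d\tau}{w}+d\delta\,.
\]
The kernel of this form is spanned by
\[
E=(1+E_2\delta)\,E_1+(1-E_1\delta)\,E_2\,.
\]
The field $E$ has no zeros over $M$. By continuity it is proportional to the geodesic field everywhere. The factor never vanishes and is positive at $\ve=0$, so it is positive.

Along a trajectory of $E$, the pair $(\tau,w)$ moves by the flow of $E_1$ for some time $t_1$, and the pair $(y,c)$ moves by the flow of $E_2$ for some time $t_2$. Their rates are $1+E_2\delta$ and $1-E_1\delta$. Since $E\delta=E_1\delta+E_2\delta$, we get
\[
t_2-t_1+\delta=\mbox{const}\,.
\]
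The motion of $\tau$ is governed by $d\tau/dt_1=w/\mu$ and $w^2=1-z\cos^2\tau$. This gives the three cases. For $z=1$ the time $t_1$ needed to reach $\tau=0$ is infinite, and $c^2=1-n>0$, so the number of turns is infinite. For $z\neq1$ the trajectory runs from $\partial\overline M$ to $\partial\overline M$ in the time $t_1=\Delta(z)$. This gives (\ref{scat}). \qed

The level $z=1$ corresponds to $|P|=(2k-2)/(k-2)$, so item 3 of the theorem follows. The two questions of the introduction now have these answers.
\begin{itemize}
\item If $z\leq d$ and $d>0$, the coordinate $y$ makes no complete turn. If $z>d$, the flow $\Phi^t$ is a rotation with period $\omega(z)=\int_0^{2\pi}\nu(z-n)^{-1/2}dy$. The number of turns, measured in its angle variable, is
\[
N=\frac{\Delta(z)+\delta_--\delta_+}{\omega(z)}\,.
\]
It differs from the number $\Delta/\omega$ for the undeformed hyperboloid by at most $C|\ve|$, however long the geodesic stays near the neck.
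\item Let $q_\pm\in\partial\overline M$ be the endpoints of the trajectory. It meets the boundary transversally. By (\ref{param}), the velocity of the corresponding geodesic of $g_\ve$ has the limiting directions $\pm\mathbf e(\chi(q_\pm))$ in $R^3$. Thus (\ref{scat}) is the relation between the asymptotic velocities. For $z>d$, on the branch $c>0$, it is the quadrature
\[
\int_{y_-}^{y_+}\frac{\nu\,dy}{\sqrt{z-n}}+\delta_+-\delta_-=\Delta(z)\,.
\]
\end{itemize}
At $\ve=0$ these are the classical quadratures for the scattering studied in \cite{vw}.

\section{Absence of other polynomial invariants}
We use the standard prolongation of the Killing equation \cite{bceg}. The homogeneous integrals of degree $m$ correspond bijectively to the parallel sections of a linear connection on a vector bundle of finite rank. The coefficients of this connection are universal polynomials in the metric, its inverse and finitely many of its derivatives. In particular, polynomial integrals of an analytic metric are analytic.

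\begin{prop}\label{p5}
For small $\ve\neq0$, every polynomial integral of $\tilde g$ is a polynomial in $H$ and $K$.
\end{prop}
\noindent{\it Proof.} Homogeneous components of an integral are integrals. So let $G$ be homogeneous of degree $m$, and restrict it to $H=1$.

{\it Step 1: $G$ is locally a function of $K$.} Take the section $y=0$ to the closed orbit $\tau=w=0$, $c>0$, with coordinates $(\tau,w)$. On it
\[
z=\frac{1-w^2}{\cos^2\tau}=1+\tau^2-w^2+\dots
\]
The curvature is negative, so the return map is hyperbolic. In suitable coordinates $s_1,s_2$ its linear part is $\mathrm{diag}(\ell,\ell^{-1})$ with $|\ell|\neq1$.

The lowest homogeneous term of an invariant Taylor series is invariant under the linear part, so it is a multiple of a power of $s_1s_2$. In particular, $\tau^2-w^2$ is a nonzero multiple of $s_1s_2$. Subtracting powers of $z-1$ from $G$ one after another, we see that the Taylor series of $G$ is a formal series in $z-1$. Hence the analytic form $dG\wedge dz$ vanishes on the section, and then on an open subset of $H=1$. Near a generic point of this subset $G=h(K)$, where $h$ is an analytic germ.

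{\it Step 2: $h$ is a polynomial.} For all $q$ in some open set $O\subset M$, the identity $G=h(K)$ holds on an arc of $\Sigma_q$. Both $G$ and $K$ are Laurent polynomials in $\lambda$, and $K$ has poles at $\lambda=0,\infty$. So the analytic continuation of $h$ is the algebraic function $G\circ K^{-1}$ on $\Sigma_q$, for each $q\in O$. It is finite at finite points, and its branch points are critical values of $K$ on $\Sigma_q$.

By (\ref{P}) and (\ref{inner}), up to sign and complex conjugation the finite critical values are among
\[
0\,,\qquad P(\kappa^{-2})\,,\qquad P(n)\,,\qquad P_*(1-\eta)\,.
\]
The second is a nonconstant analytic function of $q$. The third is nonconstant if $d>0$ and is zero if $d=0$. The fourth is nonconstant, because $\ve\neq0$ and neither $\psi$ nor $\theta$ is constant. Thus no nonzero number is a critical value for all $q\in O$, and $h$ can branch only at $0$ and $\infty$.

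It follows that a loop around $0$ permutes the branches of $h$ transitively. But $K$ has a simple zero on $\Sigma_q$ over $z=-k/(k-2)$, so one branch is single-valued near $0$. Hence $h$ is single-valued. Being algebraic and finite at finite points, it is a polynomial.

{\it Step 3.} By analyticity $G=\sum h_jK^j$ on the whole of $H=1$. Comparing the orders of poles on $\Sigma_q$ and the parity under $\iota$, we see that $h_j\neq0$ only if $m-jk$ is even and nonnegative. Therefore $G=\sum h_jK^jH^{(m-jk)/2}$. \qed

Since $K$ is not constant on $H=1$, Propositions \ref{p2} and \ref{p5} prove item 2 of the theorem. It remains to justify the parity condition.

\begin{prop}
If $a_2\neq a_3$ and $k$ is odd, then $g_0$ is not a $C^\infty_{loc}$-limit of metrics with a nonzero homogeneous integral of degree $k$.
\end{prop}
\noindent{\it Proof.} Suppose it is. Normalize the corresponding parallel sections to unit length at one point. The connections converge, so a subsequence of the sections converges to a nonzero parallel section for $g_0$. This gives an integral $G\neq0$ of $g_0$ of degree $k$.

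Apply Steps 1 and 2 at $\ve=0$, with $z$ in place of $K$. The finite critical values of $z$ on $\Gamma_q$ are $\kappa^{-2}$ and $n$, and both are nonconstant. So $G$ is a polynomial in $z$ on $H=1$. It is then both even and odd in momenta, which is a contradiction. \qed

\section{Example: the circular hyperboloid}
Let $a_2=a_3$ and $\psi(s)=s$, and let $k\geq3$ be arbitrary. Then $n=0$, $\nu=\sqrt{a_3}$, and $y$ is the polar angle. We compute modulo $\ve^2$.

At $\ve=0$, the linear term in $v$ of (\ref{main}) gives
\[
e^{\ii\theta}=B(\tau)\,e^{\ii y}\,,\qquad B=\exp\left(\frac1\nu\int_0^\tau\frac{\mu\,d\tau}{\sqrt{1+\kappa^2}}\right).
\]
We have $T=\theta v+\ii\ve e^{\ii\theta}/(2v)$ and $u^3=v^3-\frac32\eta v$. So the right side of (\ref{main}) has the principal part $r/(z+1)$, and
\[
\alpha=\frac{\operatorname{Re}r}{(1+\kappa^2)^{3/2}(z+1)}\,,\qquad \beta=-\frac{\operatorname{Im}r}{z+1}\,,\qquad r=\frac{2\nu\ve}{k(k-2)}\,Be^{\ii y}\,.
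\]
After the map $\chi$, the action of $g_\ve$ is $S_0+S_1$, where
\[
S_1=\sigma+\kappa^2w\alpha_1-c\beta_1=\frac{1}{1+c^2}\left(\frac{w\operatorname{Re}r}{\sqrt{1+\kappa^2}}+c\operatorname{Im}r\right).
\]
The Hamilton--Jacobi equation gives $\ve U=2(w\kappa^{-1}\partial_\xi+c\,\partial_\zeta)S_1$, and we have $c=p_\zeta-\partial_\zeta S_1$. Hence
\[
U\big|_{\ve=0}=\frac{4B\cos y}{k(k-2)(1+\kappa^2)}\left(1+\frac{\nu\kappa\sin\tau}{\mu\sqrt{1+\kappa^2}}\right)
\]
and, with $H$ the Hamiltonian of $g_\ve$,
\[
K=p_\zeta^k+\frac{k}{k-2}\,Hp_\zeta^{k-2}+\frac{2\ve B}{k-2}\,Hp_\zeta^{k-3}\left(\frac{\kappa\sin y}{\sqrt{1+\kappa^2}}\,p_\xi-\cos y\;p_\zeta\right)+O(\ve^2)\,.
\]
By (\ref{scat}), the total change of the polar angle along a geodesic of $g_\ve$ is
\[
\frac{c\,\Delta(c^2)}{\nu}-\frac1\nu\left[\frac{\partial}{\partial c}\,\frac{w\operatorname{Re}r+c\operatorname{Im}r}{1+c^2}\right]_{-}^{+}+O(\ve^2)\,.
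\]
The bracket is the difference of the values at the two ends, where $w=\pm1$. Unlike the undeformed case, the deflection depends on the incoming direction as well as on the value of the integral.

\section{Conclusion}
The degrees three, four and six play no special role on the one-sheet hyperboloid. Arbitrarily close to its Euclidean metric there are complete analytic metrics of negative curvature whose lowest nontrivial invariant has any degree $k\geq3$ allowed by parity. Their scattering is the Jacobi scattering corrected by one phase shift at each end.

The construction is perturbative: the metrics and the phase shifts are convergent series in $\ve$, determined by (\ref{main}). These are new systems, and we have not computed the scattering for the particular Kowalevski and Goryachev--Chaplygin real forms of \cite{ts}. Nor does the proof cover the ellipsoid or the two-sheet hyperboloid, where the conic $\Gamma_q$ degenerates at the umbilic points.

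\end{document}
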